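# The Highest Peaks and the Statistics of Resonance-Assisted Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far resonance-assisted tunneling can be enhanced by tuning parameters, and how often a given enhancement occurs. We consider analytic kicked maps with a small but fixed perturbation, in the deep semiclassical limit. The typical tunneling rate is $e^{-S/\hbar}$, where $S$ is the exponent predicted by Brodier, Schlagheck and Ullmo. We prove that the highest peak in a $d$-parameter family is $e^{-S/(2d+1)\hbar}$. Up to this height, a fraction $R^{-1/2}$ of the parameters exceeds the typical rate by a factor $R$. These exponents hold for almost every system in the class considered, with an error that vanishes with the perturbation. In a one-parameter sweep the maximal rate is thus the cube root of the typical one, and the mean rate is its $2/3$ power.

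## I. Introduction

A quantum state can pass between symmetry-related invariant tori that no classical orbit connects [1]. In an integrable system the rate of this dynamical tunneling varies smoothly with the parameters, apart from isolated resonances. A weak nonintegrable perturbation changes the rate by many orders of magnitude and covers it with sharp peaks [2].

Brodier, Schlagheck and Ullmo [3] explained this by a succession of transitions across nonlinear resonances. Their splitting is a product of squared amplitudes, each containing an energy denominator. Its exponential part is governed by $2\int\Omega\,t^{\xi}\,dI$, where $\Omega t^\xi$ is the distance from a torus to the nearest singularity in the complex angle. The theory has been extended to mixed systems [4] and recast in terms of complex paths [5]. Its assumptions are examined in [6] and in the recent review [7].

The product diverges when a denominator vanishes, so it does not say how high the peaks are. A single peak can be treated with a few-level model or a one-dimensional multiple well [8,9], and random matrix models of chaos-assisted tunneling give a truncated Cauchy law [8]. As $\hbar\to0$, however, the number of intermediate levels diverges, and several may be degenerate at once. To our knowledge, neither the height of the highest peak nor the distribution of the rates has been derived for a near-integrable system in this limit. The rigorous quasimodes on KAM tori [10] have errors $\exp(-C\hbar^{-b})$ with $b<1$, which exceed the rates in question.

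Here we obtain both, with proofs, at fixed perturbation strength. The peaks come from chains of equally spaced degenerate levels. Such chains are known in disordered barriers as resonant trajectories or necklace states [11], and we owe this picture to that work. We also use the resolvent identities and level-counting ideas of localization theory [12], and a normal form that is uniform in $\hbar$, in the spirit of [13]. The new elements are a limit on the number of simultaneous degeneracies, a product bound that remains valid on the peaks, and a proof that the chains attain this bound.

Section II states the result. Section III treats tunneling away from degeneracies. Sections IV and V prove the upper and lower bounds. Two technical derivations are given in the appendices.

## II. Tunneling rates in a family of kicked maps

### A. The model

We work on the torus with $\hbar=2\pi/N$. The momentum takes the values $p\in\hbar\mathbb Z$ modulo $2\pi$, which we call sites, and $e^{iq}$ shifts $p$ by $\hbar$. The propagator is
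$$U=e^{-ih(p)/2\hbar}\,e^{-i\epsilon V(q)/\hbar}\,e^{-ih(p)/2\hbar},\tag1$$
with
$$h=h_0(p)+\sum_{j=1}^d\lambda_j\cos jp+\mu\cos(d+1)p,\qquad V=\sum_{r\ge1}\xi_r e^{-\rho r}\cos rq .\tag2$$
Here $h_0$ is any even, periodic, real-analytic function, $\rho>0$, and $|\xi_r|\le1$. The control parameters $\lambda$ range over a closed cube $\Lambda$ and $\mu$ over a closed interval. We assume that $h$ is nonconstant for all these values. For $h_0=0$ and $d=0$ the kinetic term is that of the kicked Harper model. The matrix $U$ is symmetric in the momentum basis and commutes with the parity $\Pi:p\mapsto-p$.

The numbers $\mu$ and $\xi_r$ specify the system. "Almost every" refers to Lebesgue measure in $\mu$ and to independent uniform $\xi_r\in[-1,1]$. The symbols $\mathrm{Prob}$ and $\langle\cdot\rangle$ refer to a uniform sweep of $\lambda$ in one fixed system.

On a peak, several doublets mix and cannot be labelled individually. We therefore define the rate dynamically, as Frischat and Doron do for a single doublet [14]. Fix $0<I<\pi/2$, let $P_\pm$ project on the windows $\pm[I,\pi-I]$, and put
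$$\gamma=\sup_{t\ge1}\frac1t\,\|P_-U^tP_+\| .\tag3$$
If $(\psi\pm\Pi\psi)/\sqrt2$ is a doublet with splitting $\delta\phi$, then $|\langle\Pi\psi|U^t|\psi\rangle|=|\sin(t\,\delta\phi/2)|$. Thus $\gamma$ generalizes half the splitting. Choosing $t\,\delta\phi\in[\pi/2,3\pi/2]$ shows that $\delta\phi\le10\gamma$ whenever $\psi$ has 99% of its weight in the right window.

The unperturbed action-angle variables are $(p,q)$, and the nearest singularity of $V$ lies at $|\mathrm{Im}\,q|=\rho$ for almost every $\xi$. The exponent of [3] is therefore
$$S=2\rho I .$$

### B. Main result

**Theorem.** *For every $\zeta>0$ there is $\epsilon_*>0$ with the following property. Let $0<\epsilon<\epsilon_*$. For almost every $(\mu,\xi)$ and all sufficiently large $N$,*
$$\Big|\hbar\ln\max_{\lambda\in\Lambda}\gamma+\frac S{2d+1}\Big|\le\zeta .\tag4$$
*If $d\ge1$, then also*
$$\Big|\hbar\ln\mathrm{Prob}\big(\gamma\ge e^{-a/\hbar}\big)+\frac{S-a}2\Big|\le\zeta\qquad\text{for }\ \frac S{2d+1}+\zeta\le a\le S.\tag5$$
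*The upper bounds in (4) and (5) hold for every $\xi$ and almost every $\mu$.*

For $d=0$, Eq. (4) proves the exponent of [3] for these maps. Applying this case with $\lambda_1$ in the role of $\mu$, and using Fubini's theorem, shows that $S$ is the exponent at almost every point of a family with $d\geq1$.

Minimizing $\beta a+(S-a)/2$ over $a$ gives all positive moments. Up to $O(\zeta)$,
$$-\hbar\ln\langle\gamma^\beta\rangle=\begin{cases}\beta S,&0<\beta\le1/2,\\[2pt] \dfrac{\beta+d}{2d+1}\,S,&\beta\ge1/2.\end{cases}\tag6$$
For example, let $h=\tau\cos p+\mu\cos2p$ and sweep $\tau$. The typical, mean and maximal rates then have the exponents $S$, $2S/3$ and $S/3$.

The following picture may guide the reader. With $d$ parameters one can bring $d$ intermediate doublets within $\eta$ of the initial one. This happens on a fraction $\eta^d$ of $\Lambda$. Each doublet is visited on both sides of the barrier, so the gain is $\eta^{-2d}$. The gain saturates when $\eta$ equals the coupling across one of the $2d+1$ steps.

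## III. Tunneling away from quasi-degeneracies

### A. Propagation in boxes

Write $\mathsf e(x)=e^{-\rho x/\hbar}$. A *box* $B$ is an open interval of momenta of length at most $2\pi$, also viewed as an arc of the circle. Distances in a box are measured along it. Let $V_B$ be the matrix with entries $\frac12\xi_{r}e^{-\rho r}$ between sites of $B$ that are $\hbar r$ apart, and define $U_B$ by (1). Its eigenvalues are written $e^{-i\phi}$.

**Proposition 1.** *Given $A'\ge1$ and $c>0$, the following holds for small $\epsilon$ and large $N$, uniformly in $\lambda,\mu,\xi$.*

*(a) For every box and $|t|\le N^{A'}$, we have $|U_B^t(p,p')|\le e^{c/\hbar}\,\mathsf e(|p-p'|)$.*

*(b) For any $x$ and any interior point $\lambda^0$ of $\Lambda$, there is a function $\mathcal E(\lambda)$ on $|\lambda-\lambda^0|\le\hbar^{1/2}$ with $\partial\mathcal E/\partial\lambda_i=\cos ix+O(c)$. Every box containing $(x-c,x+c)$ has an eigenphase within $\hbar^{A'}$ of $\mathcal E(\lambda)/\hbar$.*

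The proof is in Appendix A. We take $A'=2A+3$, where $A=A(d)$ is fixed in Lemma 3, and we assume $\epsilon\le c^2$.

From now on $X\lesssim Y$ means $X\le e^{Cc/\hbar}Y$ for large $N$. The constants $C$ do not depend on $c$, $\epsilon$ or $N$. Powers of $N$, and hence sums over sites, are absorbed by this notation.

### B. Green functions

Let $z=e^{\eta-iE}$ with $0\le\eta\le1$, and $G_B=(z-U_B)^{-1}$. Define
$$g_B(x,y)=\mathsf e(|x-y|)+\max_{p,p'\in B}\mathsf e(|x-p|)\,|G_B(p,p')|\,\mathsf e(|p'-y|)$$
for $x,y\in\bar B$. For the whole circle we write $G$ and $g$. The function $g_B$ is symmetric and is at most $1+\|G_B\|$. Moving an argument by $l$ changes it by a factor at most $1/\mathsf e(l)$.

**Lemma 2.** *(a) If a box has no eigenphase within $\frac12N^{-A}$ of $E$, then $g_B(x,y)\lesssim\mathsf e(|x-y|)$.*

*(b) Let $B'$ be a box inside $B$, where $B$ is a box or the circle. For $x\in\bar B'$,*
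$$g_B(x,y)\lesssim 1_{y\in\bar B'}\,g_{B'}(x,y)+\sum_b g_{B'}(x,b)\,g_B(b,y),\tag7$$
*where $b$ runs over the ends of $B'$ that are not ends of $B$.*

*Proof.* (a) The spectrum of $X=(z-U_B)^\dagger(z-U_B)$ lies in $[N^{-2A}/C,16]$, and
$$G_B=\tfrac1{16}\sum_{n\ge0}(1-X/16)^n(z-U_B)^\dagger .$$
Truncation at $n=N^{2A+2}$ leaves an error below $e^{-N^2/C}$. Each remaining term is a Laurent polynomial in $U_B$ of degree at most $N^{A'}$. It is bounded on the unit circle, so its coefficients are bounded. Now apply Proposition 1(a).

(b) Let $\iota$ be the inclusion of $B'$ in $B$, and $\Gamma=\iota^\dagger U_B-U_{B'}\iota^\dagger$. The kick $e^{-is\epsilon V/\hbar}$, $0\le s\le1$, has entries $\lesssim\mathsf e(|p-p'|)$, as its power series shows in the norm of Appendix A with weight $\rho-c$. The two kick potentials differ only by hops that leave $B'$. Duhamel's formula therefore gives
$$|\Gamma(p,p')|\lesssim\sum_b\mathsf e(|p-b|)\,\mathsf e(|b-p'|).\tag8$$
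Insert $\iota^\dagger G_B=G_{B'}\iota^\dagger+G_{B'}\Gamma G_B$ in the definition of $g_B$. If a shortest path from $x$ to $p$, or from $p'$ to $y$, passes through an end $b$, split its weight at $b$. Such terms are also bounded by the sum in (7). ∎

## IV. Quasi-degeneracies and tunneling

### A. The number of simultaneous degeneracies

Fold the circle onto $[0,\pi]$ by $p\mapsto|p|$. Call boxes *independent* if their folded sets of sites are disjoint. Let $w_k$ be the least $u$ such that some $k$ independent boxes all have an eigenphase within $u$ of a common value. We replace $w_k$ by $1$ if it is larger. Then $w_2\le w_3\le\cdots$.

**Lemma 3.** *There is $A=A(d)\geq1$ such that, for every $\xi$ and large $N$:*

*(a) The set of $\mu$ for which $w_{d+2}\le N^{-A}$ at some $\lambda\in\Lambda$ has measure at most $N^{-2}$.*

*(b) For every $\mu$ and $0<u_2\le\dots\le u_{d+1}\le1$,*
$$\mathrm{Prob}(w_k\le u_k\text{ for }2\le k\le d+1)\le N^C\prod_k u_k.$$

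*Proof.* Put $\lambda_{d+1}=\mu$. The ordered eigenphases of a box, repeated with period $2\pi$, can be labelled continuously in the parameters. Along a segment they are piecewise analytic [15]. By the Hellmann–Feynman formula, their increments satisfy
$$\hbar\,\Delta\phi=\sum_i\Delta\lambda_i\int\cos ip\;d\omega(p),\tag9$$
where the probability measure $\omega$ is an average of eigenvector densities.

Take $k$ independent boxes with measures $\omega_0,\dots,\omega_{k-1}$. Since $\cos ip$ is a polynomial of degree $i$ in $\cos p$,
$$\det\Big[\int\cos ip\;d\omega_j\Big]_{0\le i,j<k}=C_k\int\prod_{j<l}(\cos p_j-\cos p_l)\,\prod_j d\omega_j(p_j),$$
with $C_k\neq0$. The folded boxes are disjoint intervals. The integrand therefore has a fixed sign and modulus at least $N^{-C}$.

Suppose that the same $k$ labelled phases agree within $2u$ at two parameter points, and that $\lambda_k,\dots,\lambda_{d+1}$ differ there by at most $u$. Inverting (9) shows that $\lambda_1,\dots,\lambda_{k-1}$ differ by at most $N^Cu$. There are at most $N^C$ choices of boxes and labels.

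For $k=d+2$, each choice confines $(\lambda,\mu)$ to a set of diameter $N^Cu$. This proves (a).

For $k\le d+1$, the part of $\{w_k\le u\}$ in a cube of side $s\ge u$ is covered by $N^C(s/u)^{d-k+1}$ cubes of side $u$. Apply this successively for $k=d+1,d,\dots,2$. The final cubes have total volume at most
$$N^Cu_2^d\prod_{k=2}^d(u_{k+1}/u_k)^{d-k+1}=N^C\prod_{k=2}^{d+1}u_k.\qquad∎$$

By the Borel–Cantelli lemma, for almost every $\mu$ and all large $N$,
$$w_{d+2}>N^{-A}\quad\text{throughout }\Lambda.\tag{10}$$

### B. A product bound valid on the peaks

Let $\Sigma$ be the set of all eigenphases of $U$ and of all boxes. It has at most $2N^3$ elements. For $0<\eta\le1$ define
$$v_1=v_2=\min\{1,\max(\eta,\operatorname{dist}(E,\Sigma))\},\qquad v_{2k-1}=v_{2k}=\max(\eta,w_k)\quad(k\ge2).$$

**Proposition 4.** *If (10) holds, then*
$$|G(p,p')|\lesssim\mathsf e(|p-p'|)\prod_{m=1}^{2d+2}v_m^{-1}.\tag{11}$$

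This is the rigorous counterpart of the product in [3]. It includes every coupling path and needs no lower bound on $w_2,\dots,w_{d+1}$.

*Proof.* We use two observations. First, among $m$ disjoint boxes at least one has $\|G_B\|\lesssim1/v_m$. For $m\le2$ this is immediate. For larger $m$, their folded images cover each point at most twice, so $\lceil m/2\rceil$ of the boxes are independent.

Second, consider the boxes with an eigenphase within $N^{-A}$ of $E$. By (10), no $d+2$ of their folded images are disjoint. For intervals this implies that $d+1$ points meet them all. Hence there are $2d+2$ sites such that Lemma 2(a) applies to every box avoiding them.

We now remove these sites one at a time, giving up the decay on a controlled length. For $m=2d+2,\dots,1$ we construct a finite union $F$ of disjoint closed arcs, $m$ of which are called *cores*. Let $\sigma(x,y)$ be the length of the path from $x$ to $y$ outside $F$. Call a point *free* if it is not interior to $F$. We require:

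1. $\mathsf e(|F|)\gtrsim\prod_{m<n\le2d+2}v_n$.
2. If a box avoids the cores and has free ends, then $g_B(x,y)\lesssim\mathsf e(\sigma(x,y))$ for free $x,y$.

For $m=2d+2$, take $F$ to be the sites just found. Given $F$ for some $m\ge2$, define $l$ by
$$\mathsf e(2l)=v_m\,e^{-C_mc/\hbar},$$
with a large constant $C_m$.

*Case 1: two consecutive cores are within $\sigma$-distance $2l$.* Add the arc between them to $F$, merging them into one core. Both properties hold for $m-1$.

*Case 2: all gaps are longer.* Surround each core by a box with free ends that extends a $\sigma$-distance $l$ on both sides. These boxes are disjoint, so one of them, $B_*$, has $\|G_{B_*}\|\lesssim1/v_m$. Add $\bar B_*$ to $F$ and drop its core from the list. Property 1 holds.

Property 2 needs checking only for boxes $B\supset B_*$. Let $a,a'$ denote ends of the dropped core, let $b$ denote an end of $B_*$, and put $Y=\max g_B(a,a')\ge1$. The old property 2 applies to the parts of $B$ and of $B_*$ on either side of the core. With (7) it gives
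$$g_{B_*}(b,a)\lesssim\mathsf e(l)/v_m,\qquad g_B(b,a')\lesssim\mathsf e(l)\,Y .$$
Applying (7) with $B'=B_*$ now yields
$$Y\lesssim\frac1{v_m}+\frac{\mathsf e(2l)}{v_m}\,Y .$$
For large $C_m$ the last term is absorbed, so $Y\lesssim1/v_m$. Two further applications of (7) give, with the old $\sigma$,
$$g_B(x,y)\lesssim\mathsf e(\sigma(x,y))+\mathsf e\big(\sigma(x,\text{core})+\sigma(\text{core},y)\big)/v_m .\tag{12}$$
For points outside $B_*$, each distance to the core exceeds its new value by $l$. Since $\mathsf e(2l)\le v_m$, property 2 follows.

When one core remains, the derivation of (12) applies to the circle, using $\|G\|\lesssim1/v_1$. It gives $g(x,y)\lesssim\mathsf e(\sigma(x,y))/v_1$ for free points.

Finally, move arbitrary $p,p'$ to the nearest free points $x,y$. Take a path from $p$ to $p'$ that realizes $\sigma(p,p')=\sigma(x,y)$, and prolong it at both ends as long as it stays in $F$. The prolongations have lengths at least $|p-x|$ and $|p'-y|$. Hence
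$$\sigma(x,y)-|p-x|-|p'-y|\ge|p-p'|-|F| .$$
Property 1 now gives (11). ∎

### C. Upper bounds

Write $U^t=(2\pi i)^{-1}\oint z^tG\,dz$ on the circle with $\eta=1/t$. The windows are a distance $2I$ apart, and $\int v_1^{-2}dE\le CN^3/\eta$. Hence
$$\frac1t\|P_-U^tP_+\|\lesssim e^{-S/\hbar}\prod_{k=2}^{d+1}\max(1/t,w_k)^{-2}.\tag{13}$$
The right side is at most $e^{-S/\hbar}t^{2d}$, while the left side is at most $1/t$. Using the first bound for $t\le e^{S/(2d+1)\hbar}$ and the second beyond gives
$$\gamma\lesssim e^{-S/(2d+1)\hbar}.$$

By (13), the inequality $\gamma\ge e^{-a/\hbar}$ forces $\prod_k w_k\lesssim e^{-(S-a)/2\hbar}$. Round each $\max(w_k,e^{-S/\hbar})$ up to a power of two. There are $O(N^d)$ possible outcomes, and Lemma 3(b) applies to each. Therefore
$$\mathrm{Prob}(\gamma\ge e^{-a/\hbar})\lesssim e^{-(S-a)/2\hbar}.$$
For small $c$ these are the upper bounds of the Theorem.

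## V. Construction of the peaks

Fix a small $\theta>0$, and then take $c\ll\theta$. Choose points $x_0>\dots>x_{2d+1}$ with $x_0=I+\theta$ and $x_{2d+1-j}=-x_j$. The steps $s_j=x_{j-1}-x_j$, for $1\le j\le d+1$, are to lie within $C\theta$ of $2I/(2d+1)$ and to differ pairwise by at least $\theta$.

Put $s=\min_js_j-\theta$. Split $V=V_0+V_1$, where $V_0$ contains the harmonics $r<s/\hbar$. We tune the levels using $V_0$, and then use $V_1$ to exclude cancellations.

In Secs. V A and V B all operators are built from $V_0$, and $U_0,G_0$ refer to the circle. Lemma 3(a) is uniform in $\xi$, so we may assume (10) for $V_0$. Let
$$\mathsf e(s-C_1\theta)\le\eta\le\mathsf e(\theta),\tag{14}$$
where the large constant $C_1$ is fixed below.

### A. Tuning the levels

The matrix $(\cos ix_j-\cos ix_0)_{1\le i,j\le d}$ is invertible, by the determinant in Lemma 3. Apply Proposition 1(b) at $x_0,\dots,x_d$, with $\lambda^0$ the center of $\Lambda$. The contraction principle gives a point $\lambda^1$, within $C\hbar$ of $\lambda^0$, at which all $\mathcal E_j/\hbar$ equal one value $E_1$ modulo $2\pi$.

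The $d+1$ boxes $(x_j-c,x_j+c)$ are independent and have eigenphases within $\hbar^{A'}$ of $E_1$. By (10), a box avoiding them and their mirror images has no eigenphase within $N^{-A}$ of $E_1$. Lemma 2(a) thus applies to all such boxes when
$$|\lambda-\lambda^1|\le\hbar^{A'-1},\qquad |E-E_1|\le\tfrac14N^{-A}.$$

Let $B_j=(x_j-s,x_j+s)$. Follow an ordered eigenphase $\phi_j(\lambda)$ of $B_j$ that starts within $\hbar^{A'}$ of $E_1$. It stays in the above energy range. On either outer part $B'$ of $B_j$, a normalized eigenvector $\psi_j$ satisfies $\iota^\dagger\psi_j=G_{B'}\Gamma\psi_j$. Lemma 2(a) and (8) give
$$|\psi_j(p)|\lesssim\mathsf e(|p-x_j|),\qquad\|(U_0-e^{-i\phi_j})\psi_j\|\lesssim\mathsf e(s).\tag{15}$$

The integrals in (9) are therefore $\cos ix_j+O(c)$. A second contraction gives a point within $C\hbar^{A'+1}$ of $\lambda^1$ at which all $\phi_j$ coincide. On the ball $\mathcal B$ of radius $\hbar\eta/C$ around this point,
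$$|\phi_j-\phi_0|\le\eta,\qquad\mathrm{Prob}(\mathcal B)\gtrsim\eta^d .\tag{16}$$
The ball does not depend on $V_1$. For $d=0$ no tuning is needed.

### B. The chain of transitions

Fix $\lambda\in\mathcal B$ and $z=e^{\eta-i\phi_0}$. Applying (7) to the gaps between the points $x_j$ gives
$$|G_0(p,p')|\lesssim\mathsf e(|p-p'|)+\sum_{i,j}\mathsf e(|p-x_i|)\,g(x_i,x_j)\,\mathsf e(|x_j-p'|).\tag{17}$$
Always $g\lesssim1/\eta$. At the ends $b$ of $B_i$ we have $g_{B_i}(x_i,b)\lesssim\mathsf e(s)/\eta$, again by (7). Using (7) with $B'=B_i$ then gives $g(x_i,x_j)\lesssim\mathsf e(s)/\eta^2$ for $i\ne j$.

Let $\chi_j$ project on $|p-x_j|\le\theta/8$. With (14), these bounds imply
$$\Big\|G_0-\sum_j\chi_jG_0\chi_j\Big\|\lesssim\eta^{-1}\mathsf e(\theta/8).\tag{18}$$

Put $Z=e^{-i\epsilon V_0/2\hbar}e^{-ih/2\hbar}$ and $Y_r=Z^{\mathsf T}\cos(rq)\,Z$. The entries of $Z$ are $\lesssim\mathsf e(|p-p'|)$. Since the steps are distinct, $|\hbar r-s_j|\le Cc$ implies
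$$\|\chi_iY_r\chi_{i'}\|\lesssim\mathsf e(\theta/2)\tag{19}$$
unless $\{i,i'\}$ is $\{j-1,j\}$ or its mirror image.

The next lemma, proved in Appendix B, shows that localized states can always be coupled, whatever their internal structure.

**Lemma 5.** *Let $0<x-x'<\pi$ be fixed. Suppose that $u,u'$ have norms $\gtrsim1$, with $|u(p)|\lesssim\mathsf e(|p-x|)$ and $|u'(p)|\lesssim\mathsf e(|p-x'|)$. Then there is an integer $r$ with $|\hbar r-(x-x')|\le Cc$ and $|u'^{\mathsf T}\cos(rq)\,u|\gtrsim1$.*

Define $u_0=\chi_0G_0\chi_0\psi_0$ and $u_j=\chi_jG_0\chi_jY_{r_j}u_{j-1}$. We claim that $r_1,\dots,r_d$, with $|\hbar r_j-s_j|\le Cc$, can be chosen so that
$$\|u_j\|\gtrsim\eta^{-j-1},\qquad|u_j(p)|\lesssim\eta^{-j-1}\mathsf e(|p-x_j|).\tag{20}$$

The pointwise bound follows by induction from (17) and (14). For the norm, (15) gives
$$\langle\psi_j|G_0=(z-e^{-i\phi_j})^{-1}\langle\psi_j|+\text{a vector of norm}\lesssim\mathsf e(s)/\eta^2 ,$$
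and $|z-e^{-i\phi_j}|\le3\eta$. This settles $j=0$. For $j\ge1$, apply Lemma 5 to $\eta^jZu_{j-1}$ and $Z\bar\psi_j$. It gives $r_j$ with $|\langle\psi_j|Y_{r_j}|u_{j-1}\rangle|\gtrsim\eta^{-j}$. The cutoffs change $\langle\psi_j|u_j\rangle$ by $\lesssim\eta^{-j-1}\mathsf e(\theta/8)$, which proves (20).

One more application of Lemma 5 gives $r_{d+1}$, with $|\hbar r_{d+1}-s_{d+1}|\le Cc$, such that
$$|(\Pi u_d)^{\mathsf T}\,Y_{r_{d+1}}u_d|\gtrsim\eta^{-2d-2}.\tag{21}$$
The integers $r_j$ are distinct, belong to $V_1$, and are chosen independently of its coefficients.

### C. Absence of cancellations

Return to the full propagator $U=Z^{\mathsf T}e^{-i\epsilon V_1/\hbar}Z$, and consider
$$\mathcal A=(\Pi\chi_0\psi_0)^{\mathsf T}\,G\,\chi_0\psi_0 .$$
The expansion $G=\sum_{t\ge0}z^{-t-1}U^t$ and definition (3) give
$$\gamma\ge\eta^2|\mathcal A|.\tag{22}$$

Expand $\mathcal A$ in powers of $V_1$, and put $\mathcal M=\mathsf e(2x_0)\,\eta^{-2d-2}$. The term of degree $n$ is at most $\eta^{-1}(2\epsilon\|V_1\|/\hbar\eta)^n$, and $\|V_1\|\lesssim\mathsf e(s)$. We have $(2d+1)s\ge2x_0-C\theta$. For large $C_1$ in (14), all terms of degree above $2d+1$ therefore sum to $\lesssim\mathsf e(\theta)\mathcal M$.

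In the remaining polynomial, consider the coefficient of
$$\xi_{r_1}^2\cdots\xi_{r_d}^2\,\xi_{r_{d+1}} .$$
It is a finite sum of products of resolvents and hops, with a common factor whose modulus equals $\mathsf e(2x_0)$ in the sense of $\lesssim$ and $\gtrsim$. Products with fewer than $2d+2$ resolvents lose a factor $\eta$. In the others, use (18) and (19). Up to errors $\lesssim\mathsf e(\theta/8)\mathcal M$, only walks from $x_0$ to $x_{2d+1}$ in $2d+1$ steps between neighboring points survive.

There is exactly one such walk, and it fixes the order of the harmonics. By transposition and parity, its amplitude is the one in (21). The coefficient is therefore $\gtrsim\mathcal M$.

We now use the Remez inequality of Brudnyi and Ganzburg [16]. For a nonzero real polynomial $f$ of degree at most $n$ on a cube in $\mathbb R^m$, the fraction of the cube where $|f|\le u\max|f|$ is at most $4m\,u^{1/n}$. Apply it to the real or imaginary part of our polynomial in $\xi_{r_1},\dots,\xi_{r_{d+1}}$, with all other coefficients frozen. The monomial above has maximal degree, so its coefficient does not depend on them. Taking $u=e^{-c/\hbar}$, we find $|\mathcal A|\gtrsim\mathcal M$, except for a set of $V_1$ of probability at most $Ce^{-c/(2d+1)\hbar}$.

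This holds for each $\lambda\in\mathcal B$. By Fubini's theorem and Markov's inequality, outside a set of $V_1$ of exponentially small probability,
$$\gamma\gtrsim\mathsf e(2x_0)\,\eta^{-2d}\quad\text{on at least half of }\mathcal B.\tag{23}$$
By Borel–Cantelli, (23) holds almost surely for all large $N$. It does so simultaneously for $\eta=e^{-b/\hbar}$, with $b$ in a finite grid of spacing $\theta$ covering the range (14).

The smallest $\eta$ gives $\max\gamma\gtrsim\exp[-(S/(2d+1)+C\theta)/\hbar]$. For $a$ in the range of (5), choose $b=(S-a)/2d+O(\theta)$ so that (23) exceeds $e^{-a/\hbar}$. Then (16) gives
$$\mathrm{Prob}(\gamma\ge e^{-a/\hbar})\gtrsim\exp[-((S-a)/2+C\theta)/\hbar].$$
Choosing $\theta\ll\zeta$, then $c\ll\theta$, and finally $\epsilon_*$ completes the proof of the Theorem. ∎

## VI. Conclusion

For the maps (1), the exponent of resonance-assisted tunneling proposed in [3] is the typical member of a whole range of exponents. With $d$ control parameters this range extends down to $S/(2d+1)$ and no further. The tail of the distribution has the power $1/2$, in contrast with the power $1$ of the Cauchy law. The peaks consequently dominate every moment of order above $1/2$, including the mean rate.

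The result has definite limits. It concerns exponents and not prefactors, and its error vanishes only as $\epsilon\to0$, taken after $\hbar\to0$. The upper bounds apply to the splitting of every doublet localized in the windows, whereas the lower bounds concern the rate (3) and almost every kick. The tori are rotational, so the isotropic kicked Harper map studied in [3] is not covered. Extending the argument to that map would require Proposition 1 with an analyticity width that depends on the action, and a replacement for the random coefficients in Sec. V C.

## Appendix A: Normal form with exponential weights

We prove Proposition 1. The operator $U_B$ is the one-period propagator of the Hamiltonian $H(t)$ equal to $3h/2$, $3\epsilon V_B$, $3h/2$ on successive thirds of the period. For a matrix $X$ write $X_r(p)=X(p+\hbar r,p)$, and set
$$\|X\|_\rho=\sum_re^{\rho|r|}\sup|X_r| .$$
The supremum runs over $t$ and $p$, and over the stated complex domain for analytic symbols. On matrices this norm is submultiplicative.

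Put $\alpha=1/(200(A'+5))$ and
$$\epsilon_0=\epsilon^{1/2},\quad\epsilon_{j+1}=\epsilon_j^{3/2},\quad\delta_j=\epsilon_j^\alpha,\quad\ell_j=\delta_j^{20},\quad K_j=\delta_j^{-2},$$
$$\rho_0=\rho-\delta_0,\qquad\rho_{j+1}=\rho_j-\delta_j .$$
We stop at the first $J$ with $\epsilon_J\le\hbar^{A'+5}$. Then $\ell_J^2\ge\hbar^{1/2}$ and $\rho_J=\rho-O(\delta_0)$.

### 1. Cells and frames

A cell of level $j$ is an interval $[x-\ell_j,x+\ell_j]$. An entry $(p,p')$ is *visible* from it if the segment between $p$ and $p'$ meets $[x-5\ell_j,x+5\ell_j]$. A *frame* for the cell is a time-periodic unitary change of variables after which the visible entries of $H$ are those of $D+P+R$, where:

- $D$ is diagonal and real, and $P$ is a Hermitian symbol with $P_r=0$ for $|r|>\ell_j/\hbar$.
- $D$ and $P_r$ are analytic for $|p-x|\le8\ell_j$ and $|\lambda-\lambda^0|\le\ell_j$, with $\|P\|_{\rho_j}\le\epsilon_j$.
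- $\|R\|_{\rho_j}\le e^{-\ell_j^2/\hbar}$ for real parameters.

Tile $B$ by cells of level $0$. Discard those within $10\ell_0$ of its ends, and those on which $|h''|\le\delta_0$ somewhere at $\lambda^0$. The discarded length tends to zero with $\epsilon$, uniformly, because $h$ ranges over a compact family of nonconstant analytic functions. For the other cells the identity is a frame, with the long hops of $V_B$ placed in $R$.

### 2. One step

Drop the index $j$ and use primes for level $j+1$, so that $\ell'=\delta^{30}$. A bar denotes the time average. Tile the cell by subcells of level $j+1$, and keep a subcell with center $x'$ if
$$\operatorname{dist}\big(r\,\partial_p\bar D(x',\lambda^0),\,2\pi\mathbb Z\big)\ge\delta^{26}\qquad(0<|r|\le K).\tag{A1}$$
At step $i$, $D$ changes by at most $\epsilon_i$, and by Cauchy's estimate its second derivatives change by at most $\epsilon_i^{1/2}$. They thus stay bounded, and $|\partial_p^2\bar D|\ge\delta_0/2$ on the cell. Each $r$ excludes an interval of length at most $C\delta^{26}/\delta_0$. The discarded fraction of the cell is at most $C\delta^3$.

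Let $Q$ be the part of $P$ with $0<|r|\le K$. For $|p-x'|\le20\ell'$ and $|\lambda-\lambda^0|\le\ell'$, take the periodic solution of
$$\dot W_r+i\Delta_rW_r=Q_r,\qquad\Delta_r=[D(p+\hbar r)-D(p)]/\hbar .$$
Here $\bar\Delta_r$ differs from the quantity in (A1) by $O(K\ell')=O(\delta^{28})$, and $|\mathrm{Im}\,\Delta_r|\le1$. Hence
$$\|W\|:=\|W\|_{\rho_j}\le C\epsilon_j\delta^{-26}.$$
As matrices, restrict $W$ and $Q$ to sites within $20\ell'$ of $x'$. Both are Hermitian.

Transform by $e^{iW/\hbar}$ and put $\mathcal LX=(i/\hbar)[W,X]$. Only entries visible from the parent cell enter these commutators. Since $\mathcal LD-\dot W=-Q$, the new visible Hamiltonian is
$$D+P-Q+\sum_{k\ge1}\mathcal L^k\Big(\frac P{k!}-\frac Q{(k+1)!}\Big)+e^{\mathcal L}R .\tag{A2}$$

Put $D'=D+P_0$ and $k_*=\lfloor\ell'/\hbar K\rfloor$. Let $P'$ consist of the entries with $|r|\le\ell'/\hbar$ in $P-P_0-Q$ and in the terms $k\le k_*$. For entries visible from the subcell, these terms do not reach the edge of the support of $W$. They involve only harmonics of $P$ with $|r|\le2\ell'/\hbar$, and are given by the analytic formula
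$$(\mathcal LX)_r=\frac i\hbar\sum_{m+n=r}\Big\{[W_m(p+\hbar n)-W_m(p)]X_n(p)-[X_n(p+\hbar m)-X_n(p)]W_m(p)\Big\}.$$

To bound $\mathcal L^k$, start from the radius $10\ell'$. At each application, reduce the radius by $2\ell'/k\ge2\hbar K$ and the weight by $\delta/k$. The shifted arguments of $W$ stay within $13\ell'$ of $x'$. By Cauchy's estimate, each application costs at most
$$C\Big(\frac k{\delta\ell'}+\frac{Kk}{\ell'}\Big)\|W\|\le\frac{CkK\|W\|}{\ell'} .$$
Using $k^k\le e^kk!$, we obtain
$$\|P'\|_{\rho_{j+1}}\le\epsilon_je^{-1/\delta}+C\epsilon_j^2\delta^{-58}\le\epsilon_{j+1}.$$

Three contributions remain, and they form $R'$. They are bounded with the crude matrix estimate $\|\mathcal L\|\le2\|W\|/\hbar$:

- The term $e^{\mathcal L}R$ is at most $e^{(2\|W\|-\delta^{40})/\hbar}$.
- The terms $k>k_*$ sum to at most $2^{-k_*}$, where $k_*\simeq\delta^{32}/\hbar$.
- The other entries with $|r|>\ell'/\hbar$ have $\rho_{j+1}$-norm at most $e^{(2\|W\|-\delta^{31})/\hbar}$.

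Since $\|W\|\ll\delta^{40}$, their sum is below $e^{-\delta^{60}/\hbar}=e^{-\ell'^2/\hbar}$. This completes the step.

### 3. Crossing the cells

Take $\lambda^0=\lambda$, and let $\psi(t)$ start on the site $p'$. Consider the cells to its right, discarding those within $10\ell_0$ of it. In any frame define
$$f_y(p)=e^{-\rho_J(y-p)_+/\hbar},\qquad m(y)=\sup_{0\le t\le N^{A'}}\|f_y\psi(t)\| .$$
The function $m$ is nonincreasing and at most $1$. A change of frame alters it by a factor at most $e^{\|W\|/\hbar}$.

Let $[y_1,y_2]$ be a cell of level $J$, and put $\chi=f_{y_2}1_{p\ge y_1}$. The commutator $[\chi,H]$ contains only visible off-diagonal entries. Moreover,
$$|\chi(p+\hbar r)-\chi(p)|\le e^{\rho_J|r|}f_{y_2}(p).$$
Hence $\|[\chi,H]\psi\|\le2\hbar^{A'+5}m(y_2)$. Since $\chi\psi(0)=0$, Duhamel's formula gives $\|\chi\psi(t)\|\le m(y_2)/2$.

To the left of $y_1$ we have $f_{y_2}=e^{-\rho_J(y_2-y_1)/\hbar}f_{y_1}$. Therefore
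$$m(y_2)\le2e^{-\rho_J(y_2-y_1)/\hbar}\,m(y_1).$$

Now ascend through the levels, using monotonicity on the discarded pieces. At level $j$, the discarded subcells and the changes of frame reduce the exponent by a fraction
$$O(\delta_j^3+\|W\|/\ell_{j+1})=O(\delta_j).$$
The factors $2$ cost a fraction $O(\hbar/\ell_J)$. Together with the pieces discarded at level $0$, the total loss in the exponent is below $c/\hbar$ for small $\epsilon$ and large $N$. Since $|\psi(p,t)|\le m(p)$, this proves part (a) for $p>p'$ and $t\ge0$. Symmetry and unitarity of $U_B$ give the other cases.

### 4. Quasimodes

For small $\epsilon$, the box $(x-c,x+c)$ contains a cell of level $J$. Its frame serves for every larger box, because only $R$ changes. Let $p$ be a site of this cell. In that frame, $\exp(-i\int D\,dt/\hbar)\,|p\rangle$ solves the Schrödinger equation with an error at most $2\hbar^{A'+4}$ per period.

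The frame is periodic, so $U_B$ has an eigenphase within $\hbar^{A'}$ of $\mathcal E/\hbar$, where $\mathcal E=\bar D(p,\lambda)$. Cauchy's estimate gives
$$\partial\mathcal E/\partial\lambda_i=\cos ip+O\Big(\sum_j\epsilon_j/\ell_j\Big).$$
This proves part (b). ∎

## Appendix B: Coupling of two localized states

We prove Lemma 5. Up to factors absorbed by $\lesssim$, we may take $x$ and $x'$ to be sites. Put
$$f(q)=\sum_ku(x+\hbar k)e^{ikq},\qquad f'(q)=\sum_ku'(x'+\hbar k)e^{-ikq},$$
with $-\pi<\hbar k\le\pi$. For some $M=Cc/\hbar$, we have $|f|\le e^M$ in $|\mathrm{Im}\,q|<\rho$, and $|f(q_0)|\ge e^{-M}$ at some real $q_0$.

The function $M-\ln|f|$ is nonnegative, periodic and superharmonic, and is at most $2M$ at $q_0$. The periodized Poisson kernel of the strip $|\mathrm{Im}\,q|<\rho/2$ is bounded below. The mean of the function on the line $\mathrm{Im}\,q=\rho/2$ is therefore at most $CM$. Its mean on $\mathrm{Im}\,q=y$ is concave and nonnegative for $|y|<\rho$, so the mean on the real line is at most $2CM$.

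The same holds for $f'$. Jensen's inequality gives
$$\|ff'\|_{L^2}\ge\exp\int_0^{2\pi}\ln|ff'|\,\frac{dq}{2\pi}\gtrsim1 .$$
The Fourier coefficients of $ff'$ satisfy $|a_n|\lesssim e^{-\rho|n|}$. Hence $|a_n|\gtrsim1$ for some $n$ with $\hbar|n|\le Cc$.

For $r=(x-x')/\hbar+n$, the coefficient $a_n$ equals $u'^{\mathsf T}e^{-irq}u$, apart from terms that wind around the circle. Those terms and $u'^{\mathsf T}e^{irq}u$ are $\lesssim\mathsf e(l)$ for a fixed $l>0$, because $0<x-x'<\pi$. The lemma follows. ∎
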